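\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\strongcd}{\mathsf{Strong}\text{-}\mathsf{CD}}
\newcommand{\sendercd}{\mathsf{Sender}\text{-}\mathsf{CD}}
\newcommand{\receivercd}{\mathsf{Receiver}\text{-}\mathsf{CD}}
\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Lottery}{\mathsf{Lottery}}
\newcommand{\Tour}{\mathsf{Tournament}}
\newcommand{\Ex}{\mathbb{E}}

\title{Sharp Energy Bounds for Las Vegas Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Las Vegas leader election among an unknown number $n\ge2$ of devices that share a multiple-access channel. Chang and Jiang showed that, without collision detection, finite expected time forces $\Omega(\log\log n)$ energy for infinitely many $n$. With sender collision detection they achieved $O(\log\log\log n)$ energy, with no matching lower bound. We determine the energy complexity in both models, including the leading constants. Our lower bounds in these two models hold for almost all $n$, in the sense of logarithmic density.
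\begin{description}
\item[No collision detection:] The optimal expected energy is $(1+o(1))\log_2\log n$. One can get within a factor $1+\epsilon$ of it in the optimal expected time $O(\log n)$.
\item[Sender collision detection:] The optimal expected energy is $(1+o(1))\log_\varphi\log\log n$, where $\varphi$ is the \emph{golden ratio}. This separates Las Vegas from Monte Carlo algorithms, for which $O(\log^*n)$ energy suffices. We also show that the time-energy tradeoff of Chang and Jiang is optimal.
\item[Receiver collision detection:] As a side result, we show that the separation disappears when listeners detect collisions. For polynomial expected time, the optimal expected energy is $\Theta(\log\log^*n)$.
\end{description}
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

In the \emph{leader election} problem, a group of identical devices must single out one of its members by communicating over a shared channel. This is the basic symmetry-breaking step behind contention resolution and many other tasks in wireless networks. Battery-powered devices pay for each round in which their radio is on, so it is natural to ask how few such rounds suffice. We answer this question for algorithms that never err and know nothing about the size of the network.

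\subsection{The Multiple-access Channel Model}

We use the model of~\cite{CKPWZ,CJ}. There are $n\ge2$ anonymous devices with private random bits. They start together, run the same algorithm, and do not know $n$. In each synchronous round a device transmits, listens, or is idle. A message gets through only if its sender is the sole transmitter. The four variants of the model differ in who receives feedback, and in how a collision of two or more transmitters is reported.
\begin{description}
\item[$\strongcd$.] Every non-idle device receives the message, ``silence'', or ``collision''.
\item[$\sendercd$.] As in $\strongcd$, but collisions are reported as silence. A transmitter still learns whether it was alone.
\item[$\receivercd$.] As in $\strongcd$, but only listeners receive feedback.
\item[$\nocd$.] Only listeners receive feedback, and collisions are reported as silence.
\end{description}
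As in~\cite{CJ}, an execution ends correctly if all devices halt in the same round, in which the leader transmits and all others listen. An algorithm is \emph{Las Vegas} if, for every $n\ge2$, with probability one either the execution ends correctly or no device ever halts.

\paragraph{Complexity measures.}
The energy of a device is its number of non-idle rounds. We write $T(n)\in[1,\infty]$ for the expected number of rounds and $E(n)$ for the expected maximum energy over the $n$ devices. Our lower bounds hold even for the expected energy of one fixed device. Logarithms are to base $2$ unless indicated, $x^+=\max\{x,0\}$, and $\varphi=(1+\sqrt5)/2$.

\subsection{Prior Work}

The optimal expected time of leader election is $\Theta(\log\log n)$ when listeners detect collisions~\cite{Wil}, and $\Theta(\log n)$ when they do not~\cite{KM,New}.

For energy, the Monte Carlo case was settled by Chang, Kopelowitz, Pettie, Wang, and Zhan~\cite{CKPWZ}, following~\cite{JKZ,BKPY}. With polynomial time and failure probability $1/\mathrm{poly}(n)$, the answer is $\Theta(\log^*n)$ in $\nocd$ and $\sendercd$, and $\Theta(\log\log^*n)$ in the other two models. A failed execution of such an algorithm may run forever.

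Lavault, Marckert, and Ravelomanana~\cite{LMR} gave a Las Vegas $\nocd$ algorithm with $O(\log n)$ time and $O(\log\log n)$ energy in expectation. The best constant in the preprint version of their paper appears in a remark: the mean energy per device is $(1.5+\epsilon)\log_\alpha\log n$ for a parameter $\alpha<2.62$, which exceeds $1.07\log\log n$. In $\strongcd$, Kardas, Klonowski, and Paj\k{a}k~\cite{KKP} obtained $O(\log^\epsilon n)$ time and $O(\log\log\log n)$ energy in expectation.

The work closest to ours is that of Chang and Jiang~\cite{CJ}. Their main theorem says that in $\nocd$, if $T(m)<\infty$ for a single size $m\ge2$, then $E(n)=\Omega(\log\log n)$ for infinitely many $n$. They also gave, for $0<\epsilon<1$, a $\sendercd$ algorithm with $T(n)=O(\log^{1+\epsilon}n)$ and $E(n)=O(\epsilon^{-1}\log\log\log n)$. To our knowledge these results have not been improved, and the only energy lower bound known for randomized algorithms in $\sendercd$ with unknown $n$ is the $\Omega(\log^*n)$ bound above.

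\subsection{New Results}

Three questions remain after~\cite{CJ}. Is the Las Vegas requirement also costly in $\sendercd$? How large is the cost exactly? Is it paid for typical network sizes, or only for a sparse sequence of them?

To state our answers, we write $E(n)\succeq g(n)$ if
\begin{equation}\label{eq:succ}
\sum_{n=4}^N\frac{(g(n)-E(n))^+}{n}=O(\log N).
\end{equation}
That is, when size $n$ has weight $1/n$, the average amount by which $E$ falls short of $g$ is bounded by a constant, which may depend on the algorithm. The upper logarithmic density of a set $B$ is $\limsup_N\frac1{\ln N}\sum_{n\in B,\,n\le N}\frac1n$. By Markov's inequality, \eqref{eq:succ} implies that the set of $n$ with $E(n)<g(n)-C$ has upper logarithmic density $O(1/C)$. Hence, for any $h(n)\to\infty$, we have $E(n)\ge g(n)-h(n)$ for \emph{almost all} $n$, meaning all $n$ outside a set of logarithmic density zero.

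\paragraph{Sharp lower bounds.}
Our main theorem has the same hypothesis as that of~\cite{CJ}. Part~(a) gives the bound with an explicit constant and for almost all $n$. Part~(b) extends the separation to $\sendercd$.

\begin{theorem}[Energy lower bounds]\label{thm:lb}
Consider a Las Vegas leader election algorithm with $T(m)<\infty$ for some $m\ge2$.
\begin{enumerate}
\item[(a)] In $\nocd$, we have $E(n)\succeq\frac1{m-1}\log\log n$.
\item[(b)] In $\sendercd$, we have $E(n)\succeq\log_\lambda\log\log n$, where $\lambda=\frac{1+\sqrt{4m-3}}2$.
\end{enumerate}
In particular, if the expected time is finite for every network size, then $E(n)\succeq\log\log n$ in $\nocd$ and $E(n)\succeq\log_\varphi\log\log n$ in $\sendercd$.
\end{theorem}

\paragraph{Matching algorithms.}
Both constants for $m=2$ are optimal. We do not claim this for $m>2$. The algorithms below have finite expected time for every $n\ge2$, and their energy bounds are stated for large $n$.

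\begin{theorem}[Optimal energy in $\nocd$]\label{thm:nocd}
For each fixed $\epsilon>0$, there is a Las Vegas $\nocd$ algorithm with $T(n)=O(\log n)$ and $E(n)\le(1+\epsilon)\log\log n$. There is also one with $T(n)\le\log^{1+o(1)}n$ and $E(n)\le(1+o(1))\log\log n$.
\end{theorem}

\begin{theorem}[Optimal energy in $\sendercd$]\label{thm:sender}
For each fixed $\epsilon>0$, there is a Las Vegas $\sendercd$ algorithm with $T(n)\le\log^{O(1)}n$ and $E(n)\le(1+\epsilon)\log_\varphi\log\log n$. There is also one with $T(n)\le n^{o(1)}$ and $E(n)\le(1+o(1))\log_\varphi\log\log n$.
\end{theorem}

\paragraph{An optimal time-energy tradeoff.}
Since $\log_{1+\epsilon}x\ge(\ln2)\,\epsilon^{-1}\log x$ for $x\ge1$, the next theorem shows that the factor $\epsilon^{-1}$ in the algorithm of~\cite{CJ} is necessary. It also shows that sender collision detection saves at most a constant factor for time-optimal algorithms.

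\begin{theorem}[Tradeoff]\label{thm:trade}
Consider a Las Vegas $\sendercd$ algorithm. If $T(n)=O(\log^{1+\epsilon}n)$ for a fixed $\epsilon>0$, then $E(n)\succeq\log_{1+\epsilon}\log\log n$. If $T(n)=O(\log n)$, then $E(n)\succeq c\log\log n$ for some $c>0$.
\end{theorem}

\paragraph{No separation with receiver collision detection.}
The remaining two models can be handled by adapting the Monte Carlo techniques of~\cite{BKPY,CKPWZ}.

\begin{theorem}[Receiver collision detection]\label{thm:recv}
There is a Las Vegas $\receivercd$ algorithm with $T(n)\le n^{o(1)}$ and $E(n)=O(\log\log^*n)$. Every Las Vegas $\strongcd$ algorithm with $T(n)\le n^{O(1)}$ satisfies $\max_{2\le n\le N}E(n)=\Omega(\log\log^*N)$.
\end{theorem}

Table~\ref{tab} compares the old and new bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\multicolumn{1}{l}{\bf Model}&\multicolumn{1}{l}{\bf Previous bound}&\multicolumn{1}{l}{\bf This paper}\\\hline
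$\nocd$&$\Theta(\log\log n)$ \cite{LMR,CJ}&$(1\pm o(1))\log\log n$\\\hline
$\sendercd$&$O(\log\log\log n)$ \cite{CJ}&$(1\pm o(1))\log_\varphi\log\log n$\\\hline
$\receivercd$&$O(\log\log n)$ \cite{Wil,LMR}&$\Theta(\log\log^*n)$\\\hline
$\strongcd$&$O(\log\log\log n)$ \cite{KKP}&$\Theta(\log\log^*n)$\\\hline
\end{tabular}
\caption{Expected energy of Las Vegas leader election. The lower bounds assume finite expected time in the first two rows and polynomial expected time in the last two.}\label{tab}
\end{table}

\subsection{Technical Overview}

\paragraph{The lower bound framework.}
We follow the plan of~\cite{CJ}. A device that hears only silence cannot tell whether there are $m$ devices or $n$. Finite expected time for $m$ devices forces it to act often, and in a network of size $n$ the silence typically lasts about $\log n$ rounds. Chang and Jiang bound the number of actions by reducing to a deterministic lower bound. We instead prove exponential tail bounds on this number directly, and then average over $n$ with weights $1/n$. These steps lose only an additive constant.

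\paragraph{The golden ratio.}
In $\sendercd$, a device can put randomness into the \emph{time} of a transmission. Suppose its $k$th action occurs around time $2^{y_k}$. Two devices then agree on their first $k-1$ actions with probability at least about $2^{-(y_1+\dots+y_{k-1})}$. Even if their $k$th actions differ, they cannot halt yet, because the network might contain another pair of devices that have always collided with each other. They must wait for the next action of such a pair, around time $2^{y_{k+1}}$. Finite expected time therefore requires roughly
\[y_{k+1}\le y_1+\dots+y_{k-1},\]
which allows no more than Fibonacci growth.

\paragraph{The algorithms.}
Our algorithms combine a cheap subroutine for large networks with a more expensive one that keeps the expected time finite for small networks. In $\nocd$, the second subroutine halves the failure probability with essentially every unit of energy. In $\sendercd$, we cannot afford even one listening round per transmission. Instead, a device that has already transmitted alone checks for undiscovered devices by transmitting in \emph{every} round of a window. This is costly, but in a large network it almost never happens. The check also blocks the progress of the undiscovered devices, and the main task is to schedule it so that the Fibonacci rate is preserved.

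\subsection{Organization}
Section~\ref{sec:lb} proves Theorems~\ref{thm:lb} and~\ref{thm:trade}. Section~\ref{sec:basic} collects the subroutines used by our algorithms. Sections~\ref{sec:nocd}, \ref{sec:sender}, and~\ref{sec:recv} prove Theorems~\ref{thm:nocd}, \ref{thm:sender}, and~\ref{thm:recv}, respectively.

\section{Sharp Energy Lower Bounds for Las Vegas Algorithms}\label{sec:lb}

Fix a Las Vegas algorithm in $\nocd$ or $\sendercd$. Constants in this section may depend on the algorithm and on $m$.

\paragraph{Silent schedules.}
The \emph{silent schedule} of a device is the infinite sequence of actions it would take if all its feedback were silence, where a halted device counts as idle. It depends only on the random bits of the device, so the schedules of different devices are independent and identically distributed. For real $t>0$, let $K(t)$ be the number of non-idle rounds of a schedule up to time $t$. Let $X_k$ be its $k$th non-idle round.

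Let $\tau_n$ be the first round in which exactly one of $n$ schedules transmits, or $\infty$ if there is none. In an execution on $n$ devices, all devices follow their silent schedules up to and including round $\tau_n$, and the execution cannot end earlier. Taking $K$ from the schedule of the first device, we get
\begin{equation}\label{eq:EK}
E(n)\ge\Ex[K(\tau_n)].
\end{equation}

\paragraph{Averaging over network sizes.}
The first lemma is a weighted form of the familiar $\Omega(\log n)$ time lower bound~\cite{ABLP,KM,New}.

\begin{lemma}[Silence lasts long]\label{lem:harm}
For every $t>0$, we have $\sum_{n\ge2}\frac1n\Pr[\tau_n\le t]\le t$.
\end{lemma}
\begin{proof}
Let $q_s$ be the probability that a schedule transmits in round $s$. Then $\frac1n\Pr[\tau_n\le t]\le\sum_{s\le t}q_s(1-q_s)^{n-1}$. For each $s$, the sum of $q_s(1-q_s)^{n-1}$ over $n$ is at most $1$.
\end{proof}

\begin{lemma}[From silent schedules to energy]\label{lem:transfer}
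Let $\Lambda:(0,\infty)\to[0,\infty)$ be non-decreasing. Suppose there are constants $b,c,C>0$ such that, for all $t>0$ and all integers $h\ge0$,
\[\Lambda(2t)\le\Lambda(t)+b\qquad\text{and}\qquad\Pr[K(t)<\Lambda(t)-h]\le C2^{-ch}.\]
Then $E(n)\succeq\Lambda(\log n)$.
\end{lemma}
\begin{proof}
Fix $N$, and put $\ell=\log N$ and $Y_n=(\Lambda(\ell)-K(\tau_n))^+$. By~\eqref{eq:EK}, $(\Lambda(\log n)-E(n))^+\le\Ex[Y_n]$ for $n\le N$. We have $\Lambda(\ell2^{-h})\ge\Lambda(\ell)-bh$. Thus, if $Y_n>(b+1)h$ and $\tau_n>\ell2^{-h}$, then $K(\ell2^{-h})<\Lambda(\ell2^{-h})-h$. It follows that
\[\Ex[Y_n]\le(b+1)\sum_{h\ge0}\Pr[Y_n>(b+1)h]\le(b+1)\sum_{h\ge0}\left(\Pr[\tau_n\le\ell2^{-h}]+C2^{-ch}\right).\]
Lemma~\ref{lem:harm} now gives
\[\sum_{n=4}^N\frac{\Ex[Y_n]}n\le(b+1)\sum_{h\ge0}\left(\ell2^{-h}+C2^{-ch}\ln N\right)=O(\log N).\qedhere\]
\end{proof}

In all our applications, $\Lambda(t)$ is a positive multiple of $\log t$ or of $\log\log t$ for $t\ge2$, and is $0$ for $t<2$. So only the tail bound for $t\ge2$ needs to be checked.

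\subsection{The Lower Bound in \texorpdfstring{$\nocd$}{No-CD}}

We compare the schedules with a random string. This idea goes back to Hansel~\cite{Han} and to Katona and Szemer\'edi~\cite{KS}, and it underlies the deterministic bounds in~\cite{CKPWZ,CDJ,CJ}. Here we apply it to the distribution of schedules itself.

\begin{lemma}[Tail bound in $\nocd$]\label{lem:cube}
In $\nocd$, for all real $t\ge2$ and $k\ge0$,
\[\Pr[K(t)\le k]^m\le2^{k(m-1)}\,T(m)/t.\]
\end{lemma}
\begin{proof}
Take $m$ independent schedules. Let $Q$ be the event that in no round up to $t$ does one of them transmit while another listens. On $Q$, no device receives a message by time $t$, so the execution has not ended. By Markov's inequality, $\Pr[Q]\le T(m)/t$.

Draw an independent uniform string $\beta\in\{\text{transmit},\text{listen}\}^{\lfloor t\rfloor}$. Call a device \emph{marked} if three conditions hold: its schedule has $K(t)\le k$; the schedule agrees with $\beta$ in all its non-idle rounds up to $t$; and an independent coin with heads probability $2^{K(t)-k}$ lands heads. Conditioned on all the schedules, a device with $K(t)\le k$ is marked with probability exactly $2^{-k}$.

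Let $p=\Pr[K(t)\le k]$. Given $\beta$, the devices are marked independently and with equal probabilities. By Jensen's inequality, all $m$ are marked with probability at least $(p2^{-k})^m$. If all are marked, then $Q$ holds. Since $Q$ depends only on the schedules,
\[(p2^{-k})^m\le\Pr[Q\text{ and the first device is marked}]\le2^{-k}\Pr[Q].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Let $\Lambda(t)=\frac{\log t}{m-1}$ for $t\ge2$. We may assume $\Lambda(t)-h\ge0$. Lemma~\ref{lem:cube} with $k=\Lambda(t)-h$ gives
\[\Pr[K(t)<\Lambda(t)-h]\le\left(T(m)2^{-h(m-1)}\right)^{1/m}\le T(m)2^{-h/2}.\]
Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{The Lower Bound in \texorpdfstring{$\sendercd$}{Sender-CD}}

For an integer $t\ge0$, let $D(t)$ be the least integer $u>t$ such that, with probability one, the silent schedule has a non-idle round in $(t,u]$. Put $D(t)=\infty$ if there is no such $u$. Although $D$ is a worst-case quantity, the expected time controls it.

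\begin{lemma}[A hidden pair]\label{lem:hidden}
If $T(n)<\infty$, then for every integer $t\ge0$,
\[D(t)\le\frac{T(n)}{\Pr[\tau_n>t]}<\infty.\]
\end{lemma}
\begin{proof}
The denominator is positive, since all $n$ schedules may coincide in the first $t$ rounds. It suffices to show that, almost surely, an execution with $\tau_n>t$ lasts at least $D(t)$ rounds.

Suppose instead that for some integer $u\in(t,D(t))$, with positive probability $\tau_n>t$ and the execution ends by round $u$. As $u<D(t)$, some schedule prefix $\sigma$ of length $u$ has positive probability and is idle throughout $(t,u]$. Add two devices to the network. With positive probability, the random bits of the original $n$ devices are as above and both new schedules begin with $\sigma$.

In each round up to $t$, the number of original transmitters is not $1$, and the new devices add $0$ or $2$ to it. So all feedback is still silence. In rounds $(t,u]$ the new devices are idle. The original devices therefore behave exactly as before, and they halt in a round in which the new devices are idle. This is an incorrect ending with positive probability on $n+2$ devices, a contradiction.
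\end{proof}

\begin{lemma}[Fibonacci growth]\label{lem:fib}
Suppose $T(m)<\infty$, and let $\lambda>1$ solve $\lambda(\lambda-1)=m-1$. There is a constant $A$ such that, for all integers $k\ge1$ and $h\ge0$,
\[\Pr\left[\log X_k>2A(1+h)\lambda^k\right]\le2^{-h}.\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hidden}, each $X_k$ is almost surely finite. Fix $h$ and put $\delta_k=2^{-h-k}$. Let $G_0$ be the sure event. For $k\ge1$, let $x_k$ be the least integer $x\ge0$ with $\Pr[G_{k-1}\cap\{X_k>x\}]\le\delta_k$, and let $G_k=G_{k-1}\cap\{X_k\le x_k\}$. Then
\begin{equation}\label{eq:Gk}
\Pr[X_k>x_k]\le1-\Pr[G_k]\le\delta_1+\dots+\delta_k=2^{-h}(1-2^{-k}).
\end{equation}
In particular $\Pr[G_{k-1}]\ge2^{-(k-1)}>\delta_k$, so $x_k\ge1$. By the minimality of $x_k$, the event $B_k=G_{k-1}\cap\{X_k\ge x_k\}$ has probability greater than $\delta_k$.

On $B_k$, the first $x_k$ entries of the schedule are determined by the times and types of its first $k-1$ non-idle actions, together with its entry in round $x_k$. So there are at most $M_k=3\prod_{j<k}(2x_j)$ possible prefixes of length $x_k$, and their total probability exceeds $\delta_k$. By convexity, $m$ independent schedules share the same prefix with probability at least $\delta_k^m/M_k^{m-1}$. Hence
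\begin{equation}\label{eq:collide}
\Pr[\tau_m>x_k]\ge\delta_k^m/M_k^{m-1}.
\end{equation}

On $G_k$ we have $X_k\le x_k$, and therefore $X_{k+1}\le D(x_k)$ almost surely. Thus $x_{k+1}\le D(x_k)$, and likewise $x_1\le D(0)$. Lemma~\ref{lem:hidden} and~\eqref{eq:collide} give
\[x_1\le T(m),\qquad x_{k+1}\le T(m)\,\delta_k^{-m}M_k^{m-1}.\]
Put $y_k=\log x_k$, $A=\log T(m)+3m$, and $a=A(1+h)$. Taking logarithms,
\[y_1\le a,\qquad y_{k+1}\le(m-1)\sum_{j<k}y_j+ak.\]
The numbers $z_k=y_k+a$ therefore satisfy $z_1\le2a$ and $z_{k+1}\le(m-1)\sum_{j<k}z_j+2a$. Since $(m-1)\sum_{j=1}^{k-1}\lambda^j=\lambda^{k+1}-\lambda^2$, induction gives $z_k\le2a\lambda^k$. The lemma follows from~\eqref{eq:Gk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Let $\Lambda(t)=\log_\lambda\log t$ for $t\ge2$. Choose $h_0$ such that $2A(1+h)\lambda^{1-h}\le1$ for all $h\ge h_0$. Take $h\ge h_0$ and $k=\lceil\Lambda(t)-h\rceil$. If $K(t)<\Lambda(t)-h$, then $k\ge1$ and $X_k>t$. Moreover,
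\[2A(1+h)\lambda^k\le2A(1+h)\lambda^{1-h}\log t\le\log t.\]
By Lemma~\ref{lem:fib}, $\Pr[K(t)<\Lambda(t)-h]\le2^{-h}$. So Lemma~\ref{lem:transfer} applies with $c=1$ and $C=2^{h_0}$.
\end{proof}

\paragraph{The role of the termination rule.}
Simultaneous termination is used only for the constant. Suppose we know just that $\Ex[\tau_m]<\infty$. Each $X_k$ is still finite almost surely, since otherwise some eventually idle schedule would have positive probability and all $m$ devices could share it. Markov's inequality and~\eqref{eq:collide} give $x_k\le\Ex[\tau_m]\,\delta_k^{-m}M_k^{m-1}$, and the same induction works with $m$ in place of $\lambda$. So the expected energy spent up to the first collision-free transmission is already $\succeq\log_m\log\log n$.

\subsection{The Time-Energy Tradeoff}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Suppose $T(n)=O(\log^{1+\epsilon}n)$ with $\epsilon\ge0$. For an integer $t\ge1$, we have $\sum_{n=2}^{16^t}1/n\ge(4t-1)\ln2\ge2t$. By Lemma~\ref{lem:harm}, some $n\in[2,16^t]$ has $\Pr[\tau_n>t]\ge1/2$. Lemma~\ref{lem:hidden} then gives $D(t)\le2T(n)\le Bt^{1+\epsilon}$ for a constant $B\ge2$.

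Put $u_1=D(0)$ and $u_{k+1}=D(u_k)$, so that $X_k\le u_k$ almost surely. If $\epsilon>0$, then $\log u_k=O((1+\epsilon)^k)$, and so $K(t)\ge\log_{1+\epsilon}\log t-O(1)$ almost surely. If $\epsilon=0$, then $u_k=O(B^k)$, and so $K(t)\ge\log_Bt-O(1)$ almost surely. In both cases Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Basic Subroutines}\label{sec:basic}

Each subroutine below takes a fixed number of rounds and uses fresh random bits. Some of them select at most one \emph{winner}, who knows that it has won. In an \emph{announcement round}, the winner, if any, transmits and all other devices listen. If there is a winner, this ends the execution correctly. Otherwise all devices continue.

\paragraph{Tournaments.}
The procedure $\Tour(k)$ is the standard binary tree algorithm, except that we allow repeated labels. Each participant holds a label in $\{0,1\}^k$. For $d=k-1,\dots,0$ and each $u\in\{0,1\}^d$ there is one round. In it, the surviving participants whose labels begin with $u0$ transmit, and those whose labels begin with $u1$ listen. A listener that receives a message is eliminated.

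This takes $2^k-1$ rounds and at most $k$ energy. A participant with label $0^k$ never listens, so it always survives. If the labels are distinct, then by induction each non-empty subtree has exactly one survivor after the round of its root. In particular, exactly one participant survives the whole procedure.

\paragraph{Constant success probability.}
The next subroutine is a variant of one phase of the $\nocd$ algorithm of~\cite{LMR}. We let each device use only one level, so that the energy is bounded in the worst case.

\begin{lemma}[One sweep]\label{lem:sweep}
For each integer $\ell\ge1$, there is a $\nocd$ procedure $\Sweep(\ell)$ that takes $\ell+1$ rounds and at most $2$ energy, and selects at most one winner. If $2\le n\le2^\ell$, there is a winner with probability at least an absolute constant $c_0>0$.
\end{lemma}
\begin{proof}
Each device picks a level $g\ge1$ with probability $2^{-g}$, and becomes a \emph{caller} or a \emph{responder} by a fair coin. Devices with level above $\ell$ stay idle. In round $g\le\ell$, the callers of level $g$ transmit and the responders of level $g$ listen. A responder that receives a message is a \emph{witness}. In round $\ell+1$, the witnesses transmit their levels and the callers listen. A caller that hears its own level wins. A level with a witness has exactly one caller, so there is one winner if there is exactly one witness, and no winner otherwise.

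Let $s_g$ be the number of devices at level $g$. Given these numbers, the levels produce witnesses independently. A level $g\le\ell$ does so with probability $s_g2^{-s_g}\le1/2$ if $s_g\ge2$, and never otherwise. Let $Z$ be the sum of these probabilities. We have $1-x\ge4^{-x}$ on $[0,1/2]$. So if some level $g\le\ell$ has $s_g=2$, the conditional probability of exactly one witness is at least $\frac12\cdot4^{-Z}$.

The level $\lceil\log n\rceil\le\ell$ has exactly two devices with probability at least $\binom n2(2n)^{-2}(1-1/n)^{n-2}\ge1/(16e)$. Also, $\Ex[Z]$ is at most the expected number of witnesses. With $p_g=2^{-g-1}$, this is at most
\[\sum_{g\ge1}n(n-1)p_g^2(1-p_g)^{n-2}\le2\sum_{g\ge1}(np_g)^2e^{-np_g}=O(1).\]
By Markov's inequality, with probability at least $1/(32e)$ that level has exactly two devices and $Z$ is at most an absolute constant.
\end{proof}

\paragraph{Small failure probability.}
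We use one result of~\cite{CKPWZ}: in $\sendercd$, any non-empty set of devices with distinct identifiers in a known range $\{1,\dots,R\}$ can elect a leader deterministically in $O(R)$ rounds with $O(\log\log R)$ energy.

\begin{lemma}[A subroutine for large networks]\label{lem:lottery}
There is an integer constant $r_0$ such that, for all integers $r\ge r_0$ and $\ell\ge1$, there is a procedure $\Lottery(r,\ell)$ with the following properties.
\begin{description}
\item[Leader election:] There is at most one winner. If $r^3\le n\le2^\ell$, there is a winner with probability at least $1-2^{-r}$.
\item[Time:] It takes $O(r\ell)$ rounds.
\item[Energy:] If there is no winner, each device spends at most $2$ energy. In any case, each device spends $O(\log r)$ energy in $\nocd$ and $O(\log\log r)$ energy in $\sendercd$.
\end{description}
\end{lemma}
\begin{proof}
Choose $R=\Theta(r)$ with $(1-c_0)^R\le2^{-r-1}$. Each device joins one of $R$ groups uniformly at random, and the groups run $\Sweep(\ell)$ one after another. The group winners use their group numbers as distinct identifiers to select one overall winner. They do this by $\Tour(\lceil\log R\rceil)$ in $\nocd$, and by the algorithm of~\cite{CKPWZ} in $\sendercd$. There is an overall winner whenever some group has a winner. The time and energy bounds follow.

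For $n\ge r^3$ and $r$ large, the probability that some group has fewer than two devices is at most $R(1+n/R)e^{-(n-1)/R}\le2^{-r-1}$. Given any partition with no such group, the sweeps are independent, and they all fail with probability at most $(1-c_0)^R$.
\end{proof}

\section{An Energy-optimal Algorithm without Collision Detection}\label{sec:nocd}

In this section we prove Theorem~\ref{thm:nocd}. Fix an integer $w\ge\max\{r_0,9\}$. For the first algorithm let $w_i=w$, and for the second let $w_i=w+i$. Define
\[\ell_i=2^{w_1+\dots+w_i},\qquad r_i=w_i+3,\qquad k_i=r_i+\lceil6\log r_i\rceil.\]

\paragraph{One iteration.}
Iteration $i=1,2,\dots$ has three parts.
\begin{description}
\item[Lottery:] All devices run $\Lottery(r_i,\ell_i)$, followed by an announcement round.
\item[Finding a candidate:] All devices run $\Tour(k_i)$ with independent uniform labels. The survivors are the \emph{candidates}. In one more round, the candidates transmit and all others listen.
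\item[Confirmation:] The devices that received a message in that round run $\Tour(k_i)$ again, with the same labels. In one more round, its survivors transmit and the candidates listen. A candidate that receives a message wins. An announcement round follows.
\end{description}
The second tournament has participants only if there is exactly one candidate. Hence there is never more than one winner, and the algorithm is Las Vegas.

\paragraph{Failure probability.}
Let $i^*$ be the least $i\ge1$ with $\ell_i\ge\log n$. We claim that each iteration $i\ge i^*$, if reached, fails with probability at most $2^{-r_i}$. For $n\ge r_i^3$ this follows from Lemma~\ref{lem:lottery}. For $n<r_i^3$, the labels are distinct except with probability at most $n^22^{-k_i}\le2^{-r_i}$. With distinct labels there is one candidate. The other $n-1\ge1$ devices enter the second tournament, exactly one of them survives, and the candidate wins.

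\paragraph{Expected time complexity.}
Iteration $i$ takes $O(r_i\ell_i+2^{k_i})=O(r_i^6\ell_i)$ rounds. Since $w_{i+1}\le w_i+1$ and $(1+1/r_i)^6\le2$,
\[2^{-r_i}\cdot\frac{r_{i+1}^6\ell_{i+1}}{r_i^6\ell_i}\le2^{-w_i-3}\cdot2\cdot2^{w_i+1}=\frac12.\]
So the expected contributions of the iterations after $i^*$ are bounded by a geometric series, and
\[T(n)=O(r_{i^*}^6\ell_{i^*})=O\left(w_{i^*}^6\,2^{w_{i^*}}\log n\right).\]
Write $L=\log\log n$. For $w_i=w$ we have $i^*\le L/w+1$ and $T(n)=O(\log n)$. For $w_i=w+i$, both $i^*$ and $w_{i^*}$ are $O(\sqrt L)$ for large $n$, and $T(n)\le\log^{1+o(1)}n$.

\paragraph{Expected energy complexity.}
Iteration $i$ always costs $O(w_i)$ energy. If there are at least two candidates, the second tournament is empty, and the iteration costs only $k_i+O(\log r_i)=w_i+O(\log w_i)$.

For large $n$ and $i\le i^*$ we have $2^{k_i}\le\sqrt n$. So, except with probability $e^{-\Omega(\sqrt n)}$, at least two devices draw the label $0^{k_i}$ and become candidates. The exceptional events contribute $o(1)$ to $E(n)$. The iterations after $i^*$ contribute $\sum_{j\ge1}2^{-j}\,O(w_{i^*}+j)=O(w_{i^*})$. As $w_1+\dots+w_{i^*-1}\le L$, we obtain
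\[E(n)\le L+O(w_{i^*}+i^*\log w_{i^*}),\]
with an absolute implied constant. For $w_i=w$ this is $\left(1+O\left(\frac{\log w}w\right)\right)L+O(w)$, which is at most $(1+\epsilon)L$ for a suitable $w$ and large $n$. For $w_i=w+i$ it is $L+O(\sqrt L\log L)$. This proves Theorem~\ref{thm:nocd}.\qed

\section{An Energy-optimal Algorithm with Sender Collision Detection}\label{sec:sender}

In this section we prove Theorem~\ref{thm:sender}. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers, so that $\varphi^{k-2}\le F_k\le\varphi^k$. Define
\[y_k=F_k+k^2,\qquad t_k=2^{y_k},\qquad S_k=y_1+\dots+y_k,\qquad S_0=0.\]
Since $F_1+\dots+F_{k-2}=F_k-1$, for $k\ge2$ we have
\begin{equation}\label{eq:slack}
S_{k-2}-y_k=\sum_{j=1}^{k-2}j^2-k^2-1.
\end{equation}
The right side is $k^3/3-O(k^2)$, and it is always at least $-12$.

\subsection{The Algorithm}

The algorithm runs in stages $k=1,2,\dots$, some of which are \emph{checkpoints}. For the first algorithm of Theorem~\ref{thm:sender}, the checkpoints are the multiples of a fixed integer $w$. For the second, they are the perfect squares. If $s$ is a checkpoint, the next checkpoint $s'$ satisfies $s'\le4s$. We put $r_s=r_0+2y_{s'}$, so that $r_s=2^{O(s)}$.

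Every device starts \emph{passive} and may later become \emph{active} for good. Once there are active devices, one of them is the \emph{captain}. The captain keeps the number $a$ of active devices, including itself, and an estimate $\nu$ of $n$ that is initially $0$.

\paragraph{One stage.}
Stage $k$ has the following parts.
\begin{description}
\item[Window:] There are $t_k$ rounds. Each passive device transmits in one of them, chosen uniformly at random, and becomes active if it was the sole transmitter.

The captain \emph{probes} the window if and only if some device became active in stage $k-1$ and $a\ge\nu$. To probe, it transmits in all $t_k$ rounds, counts the number $q$ of rounds in which it was not alone, and sets $\nu\leftarrow a+q$. Note that nobody becomes active in a probed window.
\item[Closing round:] All active devices other than the captain listen. If the captain has just probed and found $q=0$, it transmits, and the execution ends with the captain as the leader.
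\item[Registration:] In one round, the captain, if any, transmits and the other active devices listen. Then there are $t_k$ rounds in which each newly active device transmits at the position it used in the window, while the other active devices listen. If there was no captain, the newly active device with the earliest position, if any, becomes the captain. The captain updates $a$.
\item[Lottery:] If $k$ is a checkpoint, all devices run $\Lottery(r_k,t_k)$, followed by an announcement round.
\end{description}

\paragraph{Basic properties.}
A probe finds $q=0$ exactly when no passive device remains. In that case every non-leader listens in the closing round, so the algorithm is Las Vegas. Stage $k$ takes at most $2^{O(k)}t_k$ rounds. Outside the lotteries and their announcement rounds, a device that stays passive spends one unit of energy per stage.

\subsection{Analysis}

\paragraph{Failure probability.}
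The next lemma shows that the progress lost to unsuccessful probes is affordable.

\begin{lemma}[Small networks]\label{lem:small}
For all $n\ge2$ and $k\ge2$, stage $k$ is reached with probability at most $2^{12}\,k\,n^{4k}\,2^{-S_{k-2}}$.
\end{lemma}
\begin{proof}
Define the \emph{defect} of a window as the number of passive devices at its start minus the number of distinct rounds they choose. Reveal the choices in window $j$ one at a time. Each repeats an earlier choice with probability at most $n/t_j$. So, conditioned on any history before the window,
\begin{equation}\label{eq:defect}
\Pr[\text{defect}\ge1]\le n^2/t_j,\qquad\Pr[\text{defect}\ge2]\le n^4/t_j^2.
\end{equation}
A probe sets $\nu$ to $n$ minus the defect of the window, so $\nu\le n$ at all times. Also, $\nu$ never decreases, because a probe requires $a\ge\nu$.

Suppose that stage $k$ is reached. Then some device is passive at the start of each window $j\le k-1$. Otherwise the window after the last activation would have been probed, as $a=n\ge\nu$, and the execution would have ended before stage $k$. An unprobed window of defect $0$ makes all devices active. Hence
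\begin{equation}\label{eq:unprobed}
\text{every unprobed window $j\le k-2$ has defect at least $1$.}
\end{equation}

By~\eqref{eq:defect}, the probability that windows $1,\dots,k-2$ all have positive defect is at most $n^{2k}2^{-S_{k-2}}$. In the remaining case, let $p\le k-2$ be the first window of defect $0$. By~\eqref{eq:unprobed} it is probed, so $p\ge2$. We examine the other windows.
\begin{itemize}
\item \emph{Windows $p+1,\dots,k-2$.} The probe in window $p$ sets $\nu=n$. At the start of each of these windows we have $a<n$, so they are unprobed and have defect at least $1$.
\item \emph{Window $p-1$.} It has defect at least $1$ by the choice of $p$. So two devices collide in it and remain passive. Since window $p$ is probed, a third device becomes active in window $p-1$.
\item \emph{Unprobed windows $j\le p-2$.} The three devices just mentioned remain passive, so each shares its round with another passive device. The defect is therefore at least $2$.
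\item \emph{Probed windows $j\le p-2$.} At the start of window $p$ we have $\nu\le a\le n-2$. As $\nu$ never decreases, the probe in window $j$ set $\nu\le n-2$. The defect is again at least $2$.
\end{itemize}
By~\eqref{eq:defect} and~\eqref{eq:slack}, for a given $p$ this pattern of defects has probability at most
\[n^{4k}\,2^{-(S_{k-2}-y_p+S_{p-2})}\le2^{12}\,n^{4k}\,2^{-S_{k-2}}.\]
A union bound over the at most $k$ cases proves the lemma.
\end{proof}

Let $k^*$ be the least checkpoint with $t_{k^*}\ge\log n$.

\begin{lemma}[Late stages]\label{lem:late}
The expected total number of rounds in the stages after $k^*$ is $O(1)$, uniformly in $n$.
\end{lemma}
\begin{proof}
Stage $k$ has at most $2^{O(k)}t_k$ rounds, so it suffices to show that each stage $k>k^*$ is reached with probability $O(2^{-k^2}/t_k)$. Let $s$ be the last checkpoint before $k$. Then $s\ge k^*$, so $n\le2^{t_s}$. Also $r_s\ge2y_k$.

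If $n\ge r_s^3$, then by Lemma~\ref{lem:lottery} the lottery of stage $s$ fails with probability at most $2^{-2y_k}\le2^{-k^2}/t_k$. If $n<r_s^3$, then $n\le2^{O(k)}$. Lemma~\ref{lem:small} and~\eqref{eq:slack} then bound the probability by $2^{O(k^2)-k^3/3}/t_k=O(2^{-k^2}/t_k)$.
\end{proof}

\paragraph{Expected time complexity.}
By Lemma~\ref{lem:late}, $T(n)\le2^{O(k^*)}t_{k^*}+O(1)\le2^{O(\varphi^{k^*})}$, which is finite for every $n\ge2$. For large $n$, write $L=\log_\varphi\log\log n$. Every $k\ge L+2$ has $t_k\ge\log n$. If the checkpoints are the multiples of $w$, then $k^*\le L+w+2$ and $T(n)\le\log^{O(1)}n$. If they are the squares, then $k^*\le L+O(\sqrt L)$ and $T(n)\le2^{(\log\log n)^{1+o(1)}}=n^{o(1)}$.

\paragraph{Expected energy complexity.}
In both cases the first $k^*$ stages have $n^{o(1)}$ rounds in total. All $n$ devices are passive until the first activation. So, for large $n$, the probability that some device becomes active in these stages is at most
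\[k^*n\,(1-1/t_{k^*})^{n-1}\le e^{-\sqrt n}.\]
This event contributes $o(1)$ to $E(n)$. Outside it, each device spends one unit per window, at most three units per unsuccessful checkpoint, and $O(\log\log r_{k^*})=O(\log k^*)$ units at the successful checkpoint, if there is one. The stages after $k^*$ contribute $O(1)$ by Lemma~\ref{lem:late}. Therefore
\[E(n)\le k^*+3\cdot|\{\text{checkpoints }s\le k^*\}|+O(\log k^*).\]
For the multiples of $w$ this is at most $(1+3/w)L+O(w+\log L)$, and we take $w>3/\epsilon$. For the squares it is $L+O(\sqrt L)$. This proves Theorem~\ref{thm:sender}.\qed

\section{Leader Election with Receiver Collision Detection}\label{sec:recv}

In this section we prove Theorem~\ref{thm:recv}. The algorithm uses exponential search, as in~\cite{Wil,BKPY,CKPWZ}, with a scale chosen so that overshooting is cheap in expectation. The lower bound adapts the decision tree argument of~\cite{CKPWZ} to expected costs.

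\paragraph{The algorithm.}
Let $\ell_1=64$ and $\ell_{i+1}=2^{\sqrt{\ell_i}}$. These are integers, and $\sqrt{\ell_{i+2}}\ge2^{\sqrt{\ell_i}}$, so only $O(\log^*n)$ of them are at most $2\log n$. The devices repeat independent \emph{attempts} until one succeeds.

In an attempt, each device draws an integer rank $G\ge0$ with $\Pr[G\ge i]=2^{-\ell_i}$ for $i\ge1$. Let $I$ be the maximum rank. One round tells all devices whether $I\ge i$: those with $G\ge i$ transmit, and the others check whether the channel is silent. By doubling and then binary search, all devices learn $I$ in $O(\log(I+2))$ rounds. They then run $\Sweep(\ell_{I+1})$ and an announcement round.

\paragraph{Analysis.}
Let $i^*$ be the largest $i$ with $2^{\ell_i}\le n$, or $0$ if there is none. With probability at least $1-1/e$ we have $I\ge i^*$, and then $n\le2^{\ell_{I+1}}$. By Lemma~\ref{lem:sweep}, an attempt succeeds with probability $\Omega(1)$.

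We have $\Pr[I\ge i]\le n2^{-\ell_i}$, which is at most $2^{-\ell_i/2}$ once $\ell_i>2\log n$. Splitting the sums at that point gives
\[\Ex[I]=\sum_{i\ge1}\Pr[I\ge i]=O(\log^*n),\qquad\Ex[\ell_{I+1}]\le\ell_1+\sum_{i\ge1}\Pr[I\ge i]\,2^{\sqrt{\ell_i}}=2^{O(\sqrt{\log n})}.\]
So an attempt takes $n^{o(1)}$ expected time and, by Jensen's inequality, $O(\log\log^*n)$ expected energy. By Wald's identity, the same bounds hold for the whole algorithm.

\paragraph{The lower bound.}
Fix a Las Vegas $\strongcd$ algorithm with $T(n)\le n^{O(1)}$, and extend it arbitrarily to feedback sequences that cannot occur. Let $\tau_n$ be the first round with exactly one transmitter. For $\sigma\in\{\text{silence},\text{collision}\}^{s-1}$, let $q_\sigma$ be the probability that a device transmits in round $s$ when its feedback in earlier non-idle rounds is read from $\sigma$. The probability that $\tau_n=s$ and the channel history is $\sigma$ is at most $nq_\sigma(1-q_\sigma)^{n-1}$. Summing as in Lemma~\ref{lem:harm} gives
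\[\sum_{n\ge2}\frac1n\Pr[\tau_n\le t]\le2^t.\]
So for each integer $t\ge1$ there is a size $2\le n(t)\le2^{2^{t+4}}$ with $\Pr[\tau_{n(t)}\le t]\le1/4$.

Put $t_1=1$ and $t_{i+1}=t_i+\lceil4T(n(t_i))\rceil$. Then $t_{i+1}\le2^{O(2^{t_i})}$, so $n(t_i)\le N$ for $\Omega(\log^*N)$ indices $i$. Let $H=\max_{2\le n\le N}E(n)$. Take such an index $i$ and run the algorithm on $n(t_i)$ devices. By Markov's inequality and a union bound, with probability at least $1/4$ no message gets through by round $t_i$, the execution ends by round $t_{i+1}$, and the first device spends at most $4H$ energy. In that case the first device receives its first message in a round of $(t_i,t_{i+1}]$, after fewer than $4H$ earlier non-idle rounds.

Given the random bits of this device, that round is determined by its earlier feedback, which is a binary word of length less than $4H$. It therefore lies in a set $Y$ of at most $2^{4H+1}$ rounds that depends only on those bits, and not on $i$. Hence $\Ex\,|Y\cap(t_i,t_{i+1}]|\ge1/4$ for $\Omega(\log^*N)$ disjoint intervals. We conclude that $2^{4H+1}=\Omega(\log^*N)$, which proves Theorem~\ref{thm:recv}.\qed

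\end{document}
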